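\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities and oscillation in time]{Parabolic singularities and the oscillation of the coefficients in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular a complex-valued solution to a linear uniformly parabolic equation in dimension $n \geq 2$ can be when the coefficients stay within relative distance $\eta$ of time-independent Hermitian ones. Self-similar singularities of order $|x|^{-\mu}$, $\mu\ge0$, can form in finite time if and only if
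$$\mu < \frac{n-2}{2} + \frac{1-\sqrt{1-\eta^2}}{1+\sqrt{1-\eta^2}}.$$
In particular, arbitrarily weak dependence on time can cause blowup in the plane.
\end{abstract}
\maketitle

\section{Introduction}
We study weak solutions $u \in L^2_{loc,t}(H^1_{loc,x})$ of
\begin{equation}\label{Equation}
u_t - \dv(A(x,t)\nabla u) = 0, \qquad x \in \R^n,\quad n \geq 2.
\end{equation}
The unknown is complex-valued, and $A$ is a bounded measurable complex matrix whose Hermitian part is uniformly positive.

Suppose first that $A$ does not depend on $t$. Then $u_t$ is also a solution, and the regularity theory is essentially elliptic. Solutions lie in $L^\infty_{loc,t}(H^1_{loc,x})$, they are H\"older continuous if $n=2$, and a singularity of order $|x|^{-\mu}$ requires $2\mu<n-2$. Singularities do occur when $n\ge3$ \cite{F}.

For general $A$, solutions are known to lie in $L^\infty_{loc,t}(L^{2+\delta}_{loc,x})$ and to have gradient in $L^{2+\delta}_{loc}$, for some $\delta>0$ (see \cite{GS}, \cite{NS}, \cite{ABES}). Blowup was found by Frehse and Meinel \cite{FM} for $n\ge3$ and by Mooney \cite{M1} for $n=2$. The work closest to ours is \cite{M2}, where Mooney constructs self-similar singularities of every order $0\le 2\mu<n$ and proves that $2\mu\ge n$ is impossible. His examples were applied to maximal regularity in \cite{BMV}, and Auscher, Egert and Kosmala \cite{AEK} recently obtained one-dimensional counterparts. On the positive side, solutions are continuous if $A$ is close enough to a multiple of the identity (\cite{Ko}, \cite{Ka}), or if $n=2$ and $A$ is sufficiently regular in time (see e.g. \cite{NWW}).

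These results do not say how much dependence on time is needed to reach a given order between the elliptic limit $2\mu=n-2$ and the parabolic limit $2\mu=n$. Our aim is to answer this question exactly, in every dimension $n\geq2$. We construct singular solutions under a prescribed bound on the oscillation of $A$ in time, and we prove a regularity theorem and a Liouville theorem that match the examples, endpoint included.

\section{Results}
Let $0<\eta<1$. We say that $A$ has \emph{oscillation at most $\eta$} if there is a time-independent Hermitian matrix field $A_0(x)$ such that, in operator norm,
\begin{equation}\label{Oscillation}
\big|A_0^{-1/2}(A-A_0)A_0^{-1/2}\big|\le\eta, \qquad \lambda I\le A_0\le\Lambda I,
\end{equation}
for some $\lambda,\Lambda>0$. For Hermitian $A$ the first condition reads $(1-\eta)A_0\le A\le(1+\eta)A_0$. Every uniformly parabolic equation satisfies (\ref{Oscillation}) for some $\eta<1$, with $A_0$ a large multiple of $I$. Set
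$$\kappa=\sqrt{1-\eta^2},\qquad s=\frac{2\kappa}{1+\kappa},\qquad \mu_\eta=\frac n2-s=\frac{n-2}{2}+\frac{1-\kappa}{1+\kappa},\qquad p_\eta=\frac{n}{\mu_\eta}.$$
As $\eta$ goes from $0$ to $1$, the number $2\mu_\eta$ increases from $n-2$ to $n$.

The main theorem is:
\begin{thm}\label{Main}
Let $n\ge2$, $0<\eta<1$ and $0\le\mu<\mu_\eta$. There exist coefficients $A$ with oscillation at most $\eta$, a number $\ell\in(0,1)$, and a solution $u$ to (\ref{Equation}) on $\R^{n+1}$ such that
\begin{equation}\label{SelfSimilar}
u(\ell x,\ell^2t)=\ell^{-\mu}u(x,t),
\end{equation}
$u$ is $C^2$ away from the point $(0,0)$, and $u(\cdot,0)$ is not constant. Both $u$ and $A$ are smooth in $\{x\neq0\}$.
\end{thm}
\noindent Taking $\mu=n/p$ and using Fatou's lemma gives:
\begin{cor}\label{Blowup}
For all $n\ge2$, $0<\eta<1$ and $p>p_\eta$, some equation with oscillation at most $\eta$ has a solution that is $C^2$ for $t<0$ and satisfies
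$$\lim_{t\to0^-}\|u(\cdot,t)\|_{L^p(B_1)}=\infty.$$
\end{cor}
\noindent Letting $\eta\to1$ we recover the range $0\le 2\mu<n$ of \cite{M2}, with discrete in place of continuous self-similarity. At the other extreme, $\mu_\eta>0$ for every $\eta>0$ even when $n=2$. Thus no bound on the oscillation alone implies boundedness in the plane.

\begin{rem}\label{Symmetric}
The same $u$ solves a real $2\times2$ system with \emph{symmetric} coefficients satisfying $(1-\eta)A_0\le A\le(1+\eta)A_0$. In particular $A(x,t)\le\Theta A(x,t')$ for all $t,t'$, where $\Theta=\frac{1+\eta}{1-\eta}$. In terms of this ratio,
$$\mu_\eta=\frac{n-2}{2}+\bigg(\frac{\sqrt\Theta-1}{\sqrt\Theta+1}\bigg)^2.$$
\end{rem}

The next two results show that the ranges above are exact. They hold for systems as well, with the same proofs. We write $Q_r=B_r\times(-r^2,0)$.
\begin{thm}\label{Regularity}
Assume (\ref{Oscillation}). There are $\delta,C>0$ depending only on $n,\eta,\lambda,\Lambda$ such that every solution to (\ref{Equation}) in $Q_4$ satisfies
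\begin{equation}\label{Morrey}
\int_{Q_r}|\nabla u|^2\le Cr^{2s+2\delta}\int_{Q_4}|\nabla u|^2,\qquad 0<r\le4,
\end{equation}
and belongs to $L^\infty_t(L^{p_\eta+\delta}_x)$ in $Q_{1/2}$.
\end{thm}
\begin{thm}\label{Liouville}
Assume (\ref{Oscillation}). If $u$ solves (\ref{Equation}) on $\R^n\times(-\infty,0)$ and $|u|\le C(|x|^2-t)^{-\mu/2}$ with $\mu\ge\mu_\eta$, then $u\equiv0$.
\end{thm}
\noindent Hence all solutions of all equations with oscillation at most $\eta$ lie in $L^\infty_{loc,t}(L^p_{loc,x})$ if and only if $p\le p_\eta$. It also follows that $\Lambda/\lambda$ must tend to infinity in Theorem \ref{Main} as $\mu\to\mu_\eta$.

\vspace{2mm}

Section \ref{Construction} contains the construction, and Section \ref{RegularitySection} the proofs of Theorems \ref{Regularity} and \ref{Liouville}. Section \ref{Questions} records what we leave open. Throughout, the products $\cdot$ and $\otimes$ are complex bilinear.

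\section{Proof of Theorem \ref{Main}}\label{Construction}
We will find a density $\rho(x)>0$, Hermitian coefficients $A_0(x)$, and a self-similar solution of
\begin{equation}\label{Forced}
\rho u_t=\dv(A_0\nabla u+\mathbf F)
\end{equation}
such that, on the support of $\mathbf F$, the matrix $A_0$ is scalar and $|\mathbf F|<\eta|A_0\nabla u|$. As in \cite{M1} and \cite{M2}, the coefficients $A$ are then read off from the solution. A change of variables removes $\rho$.

The solution imitates a system of ODEs that moves energy to high frequencies. We realize this system as a network of resistors and capacitors. Networks with prescribed response have been used in a similar spirit by Camar-Eddine and Seppecher \cite{CS} and by Milton and Seppecher \cite{MS}. Here we need a scalar Hermitian medium to enforce arbitrary linear relations between the elements, even in the plane. This is the purpose of the first lemma.

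\subsection{A Filling Lemma}
For a Lipschitz map $(\phi,\psi)$ from a planar domain to $\C^m\times\C^m$ let
$$J(\phi,\psi)=\partial_1\phi\otimes\partial_2\psi-\partial_2\phi\otimes\partial_1\psi,$$
and call $\int|J|$ its cost (we use the Euclidean norm on tensors). For a Lipschitz loop $\gamma$ in $\C^m\times\C^m$, let $c(\gamma)$ be the infimum of the costs of its Lipschitz extensions to the disc, and let $I(\gamma)=\oint_\gamma\phi\otimes d\psi$. Stokes' theorem gives $|I|\le c$. Conversely:

\begin{lem}\label{Filling}
Every Lipschitz loop satisfies $c(\gamma)\le\sqrt m\,|I(\gamma)|$.
\end{lem}
\begin{proof}
A map with image in a rectifiable curve costs nothing. Hence $c$ is subadditive under concatenation, and is unchanged by reparametrization and by inserting a path followed by its reverse. It is also invariant under translation and reversal. The linear homotopy from a loop $(\phi,\psi)$ to $(\phi,\tilde\psi)$ costs at most $\sup|\psi-\tilde\psi|$ times the length of $\phi$, and likewise with the roles exchanged. So $c$ and $I$ are continuous under uniform convergence with bounded length.

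\vspace{2mm}

{\bf Step 1.} We claim that $c(\gamma)\le|I(\gamma)|$ if $\phi$ or $\psi$ takes values in a complex line. By symmetry we may assume that $\phi=za$, with $z$ scalar and $a$ a fixed unit vector. Then $|I|=|\oint\psi\,dz|$.

Suppose first that $z$ runs once around a nondegenerate triangle, with piecewise constant nonzero velocity. Translate so that the triangle surrounds $0$. By Walsh's theorem \cite{W}, every continuous function on a Jordan curve surrounding $0$ is a uniform limit of Laurent polynomials. Since the homotopy estimate involves only the length of $z$, we may assume that $\psi=P(z)$ is a Laurent polynomial. Maps of the form $(za,P(z))$ have $J=0$, so we can deform the triangle to the circle $|z|=R$ at no cost. There we deform $P$ linearly to its polynomial part $P_+$, at cost at most $|\oint P\,dz|+O(R^{-1})$. The resulting loop is filled at no cost by $(za,P_+(z))$, $|z|\le R$. Now let $R\to\infty$.

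In general we may assume by continuity that $z$ is a polygon traced with piecewise constant nonzero velocity. Choose $z_*$ on none of the lines containing its edges. Join $(z_*a,0)$ to each vertex of $\gamma$ by a path on which $z$ is affine. This splits $\gamma$ into loops of the type just treated. The value of $\int\psi\,dz$ along each of these paths can be prescribed freely, so we can arrange that $I=0$ for all of the loops except the last. The claim follows by subadditivity.

\vspace{2mm}

{\bf Step 2.} By continuity it suffices to treat loops that start at $0$ and consist of straight steps $X_a$ and $Y_b$, with displacements $(a,0)$ and $(0,b)$. Merging two consecutive steps of the same type costs nothing. Thus $c$ and $I$ are defined on the kernel $\Gamma_0$ of the natural map from the free product $\Gamma=\C^m*\C^m$ to $\C^m\times\C^m$. Both are invariant under conjugation in $\Gamma$, the map $I$ is additive, and $\mathcal N=\{c=0\}$ is a normal subgroup of $\Gamma$.

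The group $\Gamma_0$ is generated by the conjugates of the loops $[a,b]=X_aY_bX_{-a}Y_{-b}$, and $I([a,b])=a\otimes b$. The commutator of $[a,b]$ with $Y_{b'}$ has $I=0$ and $\phi\in\C a$. Its commutator with $X_{a'}$ has $I=0$ and $\psi\in\C b$. By Step 1, $[a,b]$ is central modulo $\mathcal N$. In the same way Step 1 gives, modulo $\mathcal N$,
$$[a,b][a,b']=[a,b+b'],\qquad[a,b][a',b]=[a+a',b],\qquad[za,b]=[a,zb]\quad(z\in\C).$$
Therefore any $\gamma\in\Gamma_0$ equals $\prod_{j=1}^m[\mathbf e_j,b_j]$ modulo $\mathcal N$, where $\mathbf e_j$ is the standard basis and $\sum \mathbf e_j\otimes b_j=I(\gamma)$. We conclude that $c(\gamma)\le\sum|b_j|\le\sqrt m|I(\gamma)|$.
\end{proof}

\subsection{The ODE System}
Fix $\sigma$ with $s<\sigma<\min\{1,\,n/2-\mu\}$.

\begin{lem}\label{Cascade}
There are positive constants $\eta_0<\eta$, $b>1$, $\tau_0<1$, $h$ and $c$ such that the following holds for all large $N$. Put $\nu_j=e^{jh}$ for $0\le j<N$, and $\ell=e^{-Nh/2}$. There exist smooth $\xi,G:\R\to\C^N$, finitely many linear maps $C_e:\C^N\to\C^2$, and an index $j_*$ such that:
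\begin{enumerate}
\item[(i)] $\xi_j'=-\nu_j(\xi_j+G_j)$, $\xi=0$ for $t\le-b$, and $G$ is supported in $[-b,-b\ell^2]$;
\item[(ii)] $\sum_eC_e^*C_e=I$, and $|C_eG|<\eta_0|C_e\xi|$ on $[-\tau_0,-b\ell^2]$ for every $e$;
\item[(iii)] for $t\le-\tau_0/2$, the components of $\xi$ and $G$ with $\nu_j\ge2b/\tau_0$ vanish, and the others do not depend on $N$;
\item[(iv)] $\nu_{j_*}\ge c\ell^{-2}$, and $\xi_{j_*}\ge c\ell^{\sigma-1}$ on $[-b\ell^2,0]$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\sigma=2k/(1+k)$, so that $\kappa<k<1$. The function $g_0(x)=(1+(1+k)x)e^{-kx}$ satisfies $g_0-g_0'=(1+k)^2xe^{-kx}$ and
$$\big(x^{-\sigma}g_0(g_0-g_0')\big)'=x^{-\sigma}\big((1-k^2)g_0^2-(g_0-g_0')^2\big).$$
The right side thus has integral zero over $(0,\infty)$. Note that $1-k^2<\eta^2$ and that $g_0=e^x+O(x^2)$ near $0$. Cutting off near $0$ and $\infty$, we get $\eta_0<\eta$, $b>1$, and a smooth $g$ with $g=e^x$ on $[0,1/b]$, $g=0$ on $[b,\infty)$, and
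\begin{equation}\label{Profile}
\int_0^\infty x^{-\sigma}(g'-g)^2\,dx<\eta_0^2\int_0^\infty x^{-\sigma}g^2\,dx.
\end{equation}
Let $a=(1-\sigma)/2$. For $\tau=-t>0$ define
$$\xi_j=\nu_j^ag(\nu_j\tau)=\tau^{-a}X(jh+\log\tau),\qquad G_j=\nu_j^a(g'-g)(\nu_j\tau)=\tau^{-a}Y(jh+\log\tau),$$
where $X(y)=e^{ay}g(e^y)$ and $Y(y)=e^{ay}(g'-g)(e^y)$. The ODE in (i) holds, and so does (iii). The functions $X,Y$ are Schwartz, and (\ref{Profile}) says that $\|Y\|_{L^2}<\eta_0\|X\|_{L^2}$.

By Poisson summation,
$$\Big|h\sum_{j\in\Z}X(jh+y)e^{-i\omega jh}\Big|=|\hat X(\omega)|+O(h^2)$$
uniformly in $y\in\R$ and $|\omega|\le\pi/h$, and likewise for $Y$. Take $y=\log\tau$ with $b\ell^2\le\tau\le\tau_0$. The terms with $j\ge N$ vanish. Those with $j<0$ contribute $O(\tau_0^a)$, which is $O(h^2)$ for a suitable $\tau_0(h)$. So for some $C$ independent of $h$ and $N$,
$$h^2\tau^{2a}\Big(\eta_0^2\Big|\sum_{j=0}^{N-1}\xi_je^{-i\omega jh}\Big|^2-\Big|\sum_{j=0}^{N-1}G_je^{-i\omega jh}\Big|^2\Big)>d(\omega):=\eta_0^2|\hat X|^2-|\hat Y|^2-Ch^2.$$
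By Plancherel's theorem we can fix $h$ so small that $\int_{-\pi/h}^{\pi/h}d>0$. For $0\le l<N$ let
$$\omega_l=-\frac\pi h+\frac{2\pi l}{Nh},\qquad d_l=d(\omega_l),\qquad P_l\xi=N^{-1/2}\sum_j\xi_je^{-i\omega_ljh}.$$
Then $\sum P_l^*P_l=I$. For large $N$ we have $D_+>D_-$, where $D_\pm$ are the sums of the positive and negative parts of the $d_l$. We take for the $C_e$ the maps
\begin{align*}
&\big((|d_{l'}|/D_+)^{1/2}P_l,\ (d_l/D_+)^{1/2}P_{l'}\big)&&\text{for }d_l>0>d_{l'},\\
&\big((1-D_-/D_+)^{1/2}P_l,\ 0\big)&&\text{for }d_l>0,\\
&(P_l,\ 0)&&\text{for }d_l=0.
\end{align*}
The squared weights of each $P_l$ add up to $1$, and in each map the corresponding weighted sum of the $d_l$ is nonnegative. This proves (ii).

Finally, multiply $G$ by a smooth cutoff that drops from $1$ to $0$ in a short interval ending at $-b\ell^2$. Redefine $\xi$ by solving the ODE on $\R$. If the interval is short enough, the strict inequalities in (ii) persist. Let $j_*$ be the largest index with $2b^2\ell^2\nu_{j_*}\le1$. Then $G_{j_*}$ already vanished for $t\ge-2b\ell^2$, so $\xi_{j_*}=\nu_{j_*}^ae^{-\nu_{j_*}t}$ there. This gives (iv).
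\end{proof}

\subsection{The Model Solution}\label{Model}
Write $x=(x',x_n)$. We call a function \emph{symmetric} if it depends only on $(|x'|,x_n)$ and is odd in $x_n$. A vector field is symmetric if it transforms like the gradient of such a function. Densities and matrix fields will be invariant under orthogonal maps of $x'$ and reflection in $x_n$. All these objects are determined by their values on the quadrant $\Pi=\{y=(|x'|,x_n):y_1,y_2>0\}$, and we identify subsets of $\Pi$ with the sets they generate in $\R^n$. With $\varpi=2|S^{n-2}|y_1^{n-2}$ we have
$$dx=\varpi\,dy,\qquad\dv f=\varpi^{-1}\dv_y(\varpi f).$$
A density or matrix field is \emph{periodic} if it is unchanged by $x\to\ell x$.

Fix $\delta>0$ small, and a smooth radially nonincreasing function $0\le\zeta\le1$, compactly supported in the unit disc, with mean value $\zeta_0$ close to $1$. We require that
\begin{equation}\label{Room}
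(2-\zeta_0)\eta_1<\eta,\qquad\text{where }\eta_1=(1+\delta^2)\eta_0/\zeta_0.
\end{equation}
These choices do not depend on $N$.

Let $S=\{1\le|x|\le2\}$ and $\Omega=\{2\ell<|x|<1\}$. In $\Omega\cap\Pi$ choose disjoint closed discs $K_e$ (the resistors, one for each $C_e$) and $Z_j$, $0\le j<N$ (the capacitors). Let
$$K=\bigcup_{k\in\Z}\ell^k\Big(S\cup\bigcup_eK_e\Big).$$
Define $A_0=I$ on $S$ and $A_0=\varpi^{-1}I$ on $K_e$, and extend periodically to $K$. Let $\rho_0\ge0$ be a smooth periodic density whose restriction to $S\cup\Omega$ is supported in the interiors of the $Z_j$, with $\int_{Z_j}\rho_0\,dx=(1+\delta^2)/\nu_j$.

Let $H_j$ be a real harmonic function in $S$ that vanishes on $|x|=2$ and is a radial function times the zonal spherical harmonic of degree $2j+3$. Let $H_*$ be a real multiple of $(1-|x|^{-n})x_n$. We normalize all of them to have Dirichlet integral $1$ on $S$. Note that $\nabla H_*\neq0$ for $|x|>1$.

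We define symmetric functions $\phi_j$, vanishing outside $\{\ell\le|x|\le2\}$, as follows.
\begin{itemize}
\item On $K_e$, $\phi_j$ is affine in $y$ with gradient $|K_e|^{-1/2}C_e\mathbf e_j$. Here $|K_e|$ is the planar area.
\item On $Z_i\subset\Pi$, $\phi_j=1$ if $i=j$ and $\phi_j=0$ otherwise.
\item If $j\ne j_*$, then $\phi_j=\delta H_j$ on $S$ and $\phi_j=0$ on $\ell S$.
\item $\phi_{j_*}=0$ on $S$, and $\phi_{j_*}=\delta\ell^{1-n/2}H_*(x/\ell)$ on $\ell S$.
\end{itemize}
The values on the rest of $\Omega$ will be chosen later. For $\alpha=(j,k)$ with $k\in\Z$, let $\phi_\alpha(x)=\ell^{k(1-n/2)}\phi_j(\ell^{-k}x)$. Each $\phi_\alpha$ solves $\dv(A_0\nabla\phi_\alpha)=0$ in the interior of $K$. By (ii) and the orthogonality of spherical harmonics,
\begin{equation}\label{Orthogonal}
\int_KA_0\nabla\phi_\alpha\cdot\nabla\bar\phi_\beta\,dx=\begin{cases}1+\delta^2,&\alpha=\beta,\\0,&\alpha\ne\beta.\end{cases}
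\end{equation}

Next we define the forcing. Using a fixed partition of unity, write $G=G^S+G^C$ with $G^S$ supported in $t\le-\tau_0/2$ and $G^C$ in $t\ge-\tau_0$. For large $N$ we have $G^S_{j_*}=0$, by (iii) and (iv). Fix a nonzero smooth radial $\chi\ge0$ supported in the interior of $S$, and let $\zeta_e$ be $\zeta$ rescaled to $K_e$. Put
$$F=\frac{1+\delta^2}{\delta}\sum_jG^S_j\frac{\chi\nabla H_j}{\int\chi|\nabla H_j|^2}\ \text{ on }S,\qquad \varpi F=\frac{1+\delta^2}{\zeta_0}\,\zeta_e|K_e|^{-1/2}C_eG^C\ \text{ on }K_e,$$
and $F=0$ elsewhere. Then $F$ is smooth with compact support, and
\begin{equation}\label{Moments}
\int F\cdot\nabla\bar\phi_{(j,k)}\,dx=\begin{cases}(1+\delta^2)G_j,&k=0,\\0,&k\ne0.\end{cases}
\end{equation}
At each time let $W$ solve $\dv(A_0\nabla W+F)=0$ in $S$ and in each $K_e$ with zero boundary values, and let $W=0$ elsewhere. The model solution is
$$U=\sum_j\xi_j(t)\phi_j+W.$$
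We write $T_kz(x,t)=\ell^{-\mu k}z(\ell^{-k}x,\ell^{-2k}t)$ for $k\in\Z$.

\begin{lem}\label{Strict}
If $N$ is large, then $|F|<\eta|A_0\nabla(U+T_{-1}U)|$ on the support of $F$.
\end{lem}
\begin{proof}
On $K_e$ we have $T_{-1}U=0$, and only the times in $[-\tau_0,-b\ell^2]$ matter. There $\nabla U=p+\nabla W$ and $\varpi F=\zeta_eP$, where $p(t),P(t)\in\C^2$ satisfy $|P|<\eta_1|p|$ by (ii). Rescale $K_e$ to the unit disc, and let $m(r)$ be the mean of $\zeta$ over the disc of radius $r$. Then
$$W=\tfrac12(\zeta_0-m(|y|))\,P\cdot y,\qquad\nabla W=\tfrac12(\zeta_0-m)P+(m-\zeta)\frac{(P\cdot y)y}{|y|^2}.$$
Since $\max\{\zeta,\zeta_0\}\le m\le1$, we get $|\nabla W|\le(2-\zeta_0-\zeta)|P|$. By (\ref{Room}),
$$\eta|\nabla U|-\zeta|P|\ge\eta|p|-(2-\zeta_0)|P|>0.$$

On $S$ only the times in $[-b,-\tau_0/2]$ matter. By (iii), $F$ and $\nabla U$ are bounded there independently of $N$. On the other hand,
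$$T_{-1}U=\delta\ell^{\mu+1-n/2}\xi_{j_*}(\ell^2t)H_*\quad\text{on }S.$$
By (iv), the coefficient of $H_*$ is at least $c\delta\ell^{\sigma-(n/2-\mu)}$, which tends to infinity with $N$. Since $\nabla H_*\ne0$ on the support of $\chi$, the lemma follows.
\end{proof}

We now fix $N$. For the rest of this section constants may depend on all the choices made so far.

\subsection{Choice of $A_0$}
Let $f$ be a smooth, symmetric, divergence-free field on $K$ that vanishes on all but finitely many components. Let $q$ be a finite linear combination of the functions $\rho_0\phi_\alpha$. We call $(f,q)$ \emph{balanced} if
$$\int_Kf\cdot\nabla\bar\phi_\alpha\,dx+\int q\bar\phi_\alpha\,dx=0\quad\text{for all }\alpha.$$

\begin{lem}\label{Wiring}
Let finitely many balanced pairs be given. For each $\eps\in(0,1)$ we can extend
\begin{itemize}
\item each $\phi_j$ to a symmetric Lipschitz function on $\R^n$,
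\item each $f$ to a bounded symmetric field with $\dv f=q$ in $\R^n$, and
\item $A_0$ to a smooth, periodic, positive Hermitian field on $\R^n\setminus\{0\}$,
\end{itemize}
in such a way that $A_0\ge C^{-1}I$ on the $Z_j$ and
\begin{equation}\label{Small}
\int_{\R^n\setminus K}\big(A_0\nabla\phi_j\cdot\nabla\bar\phi_j+A_0^{-1}f\cdot\bar f\,\big)\,dx\le C\eps.
\end{equation}
Here $C$ is independent of $\eps$. The extension of $f$ vanishes on each $\ell^k\Omega$ on whose closure the given $f$ and $q$ vanish.
\end{lem}
\begin{proof}
Let $\Omega'=\Omega\setminus\bigcup K_e$ and $\Omega''=\Omega'\setminus\bigcup Z_j$. Extend the $\phi_j$ to $\Omega''$, symmetrically and smoothly up to the boundary, with the prescribed boundary values. Extend $A_0$ to a smooth, periodic, positive scalar field $A_*$. Extend $f$ to each connected set $\ell^k\Omega'$ as a gradient field with divergence $q$ and matching normal component. This Neumann problem is solvable because its data are odd in $x_n$.

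Rescaling the nonzero pieces to $\Omega'$, we obtain finitely many smooth fields $f_i$ that are divergence-free in $\Omega''$. Test $\dv f=q$ with $\bar\phi_\alpha$. Since the pair is balanced and $\nabla\phi_j=0$ on the capacitors, we find
$$\int_{\Omega''}f_i\cdot\nabla\bar\phi_j\,dx=0\quad\text{for all }i,j.$$

The planar set $\Omega''\cap\Pi$ is a quarter annulus with finitely many discs removed. It contains a smooth closed topological disc $\Delta$ so large that the integrals of $|\nabla\phi_j|^2$ and $|f_i|^2$ over $\Omega''\setminus\Delta$ are at most $\eps$. On $\Delta$ write $\varpi f_i=\nabla^\perp\psi_i$. Up to sign, the entries of $J(\bar\phi,\psi)$ are $\varpi f_i\cdot\nabla\bar\phi_j$, so $|\int_\Delta J(\bar\phi,\psi)\,dy|\le C\eps$. We apply Lemma \ref{Filling}, adding zero components to $\phi$ or $\psi$ if needed. It lets us change $\phi$ and $\psi$ inside $\Delta$, keeping their boundary values, so that
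$$\int_\Delta|J(\bar\phi,\psi)|\,dy\le C\eps.$$
We redefine $f_i=\varpi^{-1}\nabla^\perp\psi_i$ in $\Delta$, which preserves $\dv f=q$.

For $\iota>0$ consider the $2\times2$ matrices
$$X=\iota I+\sum_j\nabla\phi_j(\nabla\phi_j)^*,\qquad Y=\iota I+\sum_i\nabla^\perp\psi_i(\nabla^\perp\psi_i)^*,\qquad R=(X^{1/2}YX^{1/2})^{1/2}.$$
The Hermitian matrix $B=X^{-1/2}RX^{-1/2}$ is bounded and uniformly positive on $\Delta$, and
$$\tr(BX)=\tr(B^{-1}Y)=\tr R\le(2\tr XY)^{1/2}=\big(2|J(\bar\phi,\psi)|^2+O(\iota)\big)^{1/2}.$$
On $\Delta$ let $A_0$ act as $\varpi^{-1}B$ in the $y$ directions and as the identity in the others. On the $Z_j$ let $A_0$ be a large multiple of $A_*$, and elsewhere in $\Omega$ let $A_0=A_*$. Extend periodically. For $\iota$ small, (\ref{Small}) holds.

Finally, approximate $A_0$ almost everywhere by smooth Hermitian fields with common upper and lower bounds, which in $\Omega$ equal $A_*$ outside $\Delta\cup\bigcup Z_j$ and are at least $A_*$ on the $Z_j$. By dominated convergence (\ref{Small}) persists.
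\end{proof}

We apply the lemma to a basis of the span of the following three families, and extend the fields by linearity.

\vspace{2mm}

(a) The pairs $(f(t),\rho_0U_t)$ for $t\in\R$, where $f(t)=A_0\nabla U+F$ on $K$. They span a finite-dimensional space. They are balanced by (\ref{Orthogonal}), (\ref{Moments}) and the ODE in (i); the function $W$ contributes nothing, since it has zero boundary values and each $\phi_\alpha$ solves the homogeneous equation in $K$.

\vspace{2mm}

(b) The pairs $(A_0\nabla\phi_j,\,-\nu_j\rho_0\phi_j)$.

\vspace{2mm}

(c) The pairs $(f_H,0)$, where
$$f_H=\mathbf 1_S\nabla H-\frac1{1+\delta^2}\sum_\alpha\Big(\int_S\nabla H\cdot\nabla\bar\phi_\alpha\Big)A_0\nabla\phi_\alpha\quad\text{on }K.$$
Here $H$ ranges over the symmetric harmonic functions in $S$ that contain only spherical harmonics of degree at most $M$. Only indices $\alpha=(j,k)$ with $k\in\{0,-1\}$ occur in the sum. We set $\theta=\frac12\ell^{2(n+5)}$ and choose $M$ so large that
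\begin{equation}\label{HighModes}
\Big|\int_{\partial B_{3/2}}\bar z\,\partial_rz\Big|\le\frac\theta2\int_S|\nabla z|^2
\end{equation}
for all harmonic $z$ in $S$ that contain only degrees greater than $M$.

\vspace{2mm}

Given $\eps$, we then take $\rho=\rho_0+\eps'$, where $0<\eps'\le\eps$ is so small that
$$\eps'I\le A_0,\qquad\eps'\int|\phi_j|^2\,dx\le\eps\quad\text{for all }j.$$
Until $\eps$ is fixed, all constants are independent of $\eps$ and $\eps'$.

\subsection{Decay Near $x=0$}
Write $\E(z;r)=\int_{B_r}A_0\nabla z\cdot\nabla\bar z\,dx$. We first note that symmetric functions satisfy
\begin{equation}\label{Poincare}
\int_{B_r}\rho|z|^2\,dx\le Cr^2\E(z;r/\ell),\qquad r\in\ell^{\Z}.
\end{equation}
For the part $\eps'$ of $\rho$, this follows from oddness and $\eps'I\le A_0$. For $\rho_0$, the extended fields in (b) give $|\int\rho_0\phi_j\bar z|^2\le C\E(z;1/\ell)$. The Poincar\'e inequality on $Z_j$ then yields $\int_\Omega\rho_0|z|^2\le C\E(z;1/\ell)$. Rescaling and summing proves (\ref{Poincare}).

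\begin{lem}\label{Decay}
Let $\eps$ be small and $R\in\ell^\Z$. Suppose that $z$ is symmetric, is smooth in $t$ with values in $H^1(B_R)$, and solves $\rho z_t=\dv(A_0\nabla z)$ in $B_R$. Then at each time
$$\E(z;r)\le C(R)\,r^{n+4}\max_{0\le m\le n}\E(\partial_t^mz;R),\qquad0<r\le R.$$
\end{lem}
\begin{proof}
Let $z_0$ be a symmetric solution of $\dv(A_0\nabla z_0)=0$ in $B_{\ell^{-2}}$ with $\E(z_0;\ell^{-2})=1$. The extended field $f_H$ is divergence-free and vanishes outside this ball, so $\int f_H\cdot\nabla\bar z_0=0$. Also $\int A_0\nabla\phi_\alpha\cdot\nabla\bar z_0=0$ for the indices $\alpha$ occurring in $f_H$. By (\ref{Small}), the complement of $K$ contributes $O(\sqrt\eps)$ to each of these integrals. Hence
$$\Big|\int_S\nabla H\cdot\nabla\bar z_0\Big|\le C\sqrt\eps\,\|\nabla H\|_{L^2(S)}.$$
So the part of $z_0|_S$ of degree at most $M$ is $O(\sqrt\eps)$. Together with (\ref{HighModes}) this gives
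$$\E(z_0;1)\le\int_{\partial B_{3/2}}\bar z_0\,\partial_rz_0\le\frac\theta2+C\eps\le\theta.$$

Now let $r\in\ell^\Z$ with $r\le\ell R$, and let $z_0$ solve the elliptic equation in $B_r$ with the boundary values of $z$. Then $\E(z_0;r)\le\E(z;r)$. Applying (\ref{Poincare}) to $z-z_0$ (extended by zero) and to $z_t$, we get $\E(z-z_0;r)\le Cr^4\E(z_t;r/\ell)$. Thus
$$\E(z;\ell^2r)\le\ell^{2(n+5)}\E(z;r)+Cr^4\E(z_t;r/\ell).$$
By iteration, a bound $\E(z_t;r)=O(r^\beta)$ implies $\E(z;r)=O(r^{\min\{\beta+4,\,n+4\}})$. The same holds for the time derivatives of $z$. Starting from $\partial_t^nz$ with $\beta=0$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
{\bf Step 1: One scale.} Let $u^0$ be the energy solution of $\rho u^0_t=\dv(A_0\nabla u^0+F)$ on $\R^{n+1}$ that vanishes for $t\le-b$. It is symmetric by uniqueness, and smooth in $t$ with values in $H^1$. Since $\dv f(t)=\rho_0U_t$, the error $v=u^0-U$ solves
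\begin{equation}\label{Error}
\rho v_t-\dv(A_0\nabla v)=\dv(A_0\nabla U+F-f)-\eps'U_t.
\end{equation}
The field $A_0\nabla U+F-f$ vanishes on $K$. By (\ref{Small}) and the choice of $\eps'$, the energy estimates for (\ref{Error}) and its time derivatives give
\begin{equation}\label{ErrorBound}
\sup_{t\le1}\Big(\int\rho|\partial_t^mv|^2\,dx+\E(\partial_t^mv;\infty)\Big)\le C_m\eps,\qquad m\ge0.
\end{equation}
In $B_\ell$ both $U$ and $F$ vanish, so Lemma \ref{Decay} applies to $v=u^0$ there. Hence
\begin{equation}\label{ErrorDecay}
\sup_{t\le1}\E(\partial_t^mv;r)\le C_m\eps\,r^{n+4},\qquad r>0.
\end{equation}

\vspace{2mm}

{\bf Step 2: All scales.} Let
$$u=\sum_{k\in\Z}T_ku^0,\qquad\mathbf F=\sum_{k\in\Z}\ell^{-k}T_kF.$$
The norm of $T_ku^0$ in $L^\infty_t(L^2_x)\cap L^2_t(\dot H^1_x)$ is a constant times $\ell^{k(n/2-\mu)}$, so the sum over $k\ge0$ converges. The sum over $k<0$ converges locally in $L^\infty_t(H^1_x)$, by (\ref{ErrorDecay}) and oddness. Thus $u$ solves (\ref{Forced}) on $\R^{n+1}$ and satisfies (\ref{SelfSimilar}). The terms of $\mathbf F$ have disjoint supports, contained in a region $C^{-1}|x|^2\le-t\le C|x|^2$. Since $\rho$, $A_0$ and $\mathbf F$ are smooth in $\{x\ne0\}$, so is $u$.

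Let $V=\sum_{k\le0}T_kv$. For $t\le0$, (\ref{ErrorDecay}) gives
$$\E(\partial_t^mV;1/\ell)^{1/2}\le C_m\sqrt\eps\sum_{k\le0}\ell^{|k|(3+\mu+2m)}\le C_m\sqrt\eps.$$
By oddness, $\eps'\partial_t^mV$ is $O(\sqrt\eps)$ in $L^2(B_2)$. In the interiors of $S$ and the $K_e$, where $A_0$ and $U$ do not depend on $\eps$, we have
$$\dv(A_0\nabla V)=\eps'\partial_t(V+U+T_{-1}U).$$
Apply interior elliptic estimates repeatedly to this equation and its time derivatives. We obtain $|\nabla V|\le C\sqrt\eps$ on the support of $F$. On this compact set $u=U+T_{-1}U+V$, because $T_ku^0$ vanishes for $k\ge1$ and $t\le-b\ell^2$. By Lemma \ref{Strict} and scaling, for small $\eps$,
\begin{equation}\label{Final}
|\mathbf F|<\eta|A_0\nabla u|\quad\text{on the support of $\mathbf F$ in }\R^{n+1}\setminus\{(0,0)\}.
\end{equation}

At $t=0$ we have $u-U=V+\sum_{k\ge1}T_kv$ on $Z_{j_*}$. By (\ref{Poincare}) and (\ref{ErrorBound}), this is $O(\sqrt\eps)$ in $L^2(Z_{j_*},\rho_0\,dx)$. Since $|U|=\xi_{j_*}(0)>0$ there, the odd function $u(\cdot,0)$ is not constant when $\eps$ is small. We now fix $\eps$.

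\vspace{2mm}

{\bf Step 3: Regularity on $\{x=0\}$.} Near a point $(0,t_0)$ with $t_0\neq0$ we have $\mathbf F=0$, so the equation is autonomous. Caccioppoli's inequality for difference quotients shows that $u$ is smooth in $t$ with values in $H^1$ there. Lemma \ref{Decay}, oddness, and interior estimates at scale $|x|$ then give
\begin{equation}\label{Vanishing}
|\nabla^i\partial_t^mu|\le C_{i,m}|x|^{3-i}\quad\text{near }(0,t_0).
\end{equation}
In particular $u$ is $C^2$ near $(0,t_0)$.

\vspace{2mm}

{\bf Step 4: The coefficients.} Let
$$A=A_0+\frac{\mathbf F\otimes\nabla\bar u}{|\nabla u|^2},$$
where the last term is taken to be zero off the support of $\mathbf F$. Then $\rho u_t=\dv(A\nabla u)$. Since $A_0$ is scalar on $K$, (\ref{Final}) shows that $A$ satisfies (\ref{Oscillation}) and is smooth in $\{x\ne0\}$.

It remains to remove $\rho$. The map
$$\Psi(x)=\Big(n\int_0^1\rho(rx)r^{n-1}\,dr\Big)^{1/n}x$$
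is a diffeomorphism of $\R^n\setminus\{0\}$ with $\det D\Psi=\rho$ and $\Psi(\ell x)=\ell\Psi(x)$. It is therefore bi-Lipschitz. The function $u(\Psi^{-1}(x),t)$ solves (\ref{Equation}) with coefficients $(\rho^{-1}D\Psi\,A\,D\Psi^T)\circ\Psi^{-1}$. If we transform $A_0$ in the same way, then (\ref{Oscillation}), (\ref{SelfSimilar}) and (\ref{Vanishing}) are preserved. This proves the theorem.
\end{proof}

\begin{rem}
To verify Remark \ref{Symmetric}, identify $\C^n$ with $\R^{2n}$, so that $A_0$ becomes real symmetric. In Step 4 put $e=\nabla u/|\nabla u|$ and write $\mathbf F=|\nabla u|(\alpha e+e')$ with $\alpha\in\R$ and $e'\perp e$. The symmetric matrix $\alpha(2e\otimes e-I)+e\otimes e'+e'\otimes e$ has norm $|\mathbf F|/|\nabla u|$ and sends $\nabla u$ to $\mathbf F$. We can use it for $A-A_0$.
\end{rem}

\section{Regularity and Liouville Theorems}\label{RegularitySection}
Constants in this section depend only on $n,\eta,\lambda,\Lambda$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. We use two standard inequalities for solutions in $Q_{2r}$:
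\begin{gather}
\int_{Q_r}|\nabla u|^2\le\frac C{r^2}\int_{-4r^2}^0\inf_{m\in\C}\int_{B_{2r}}|u-m|^2\,dx\,dt,\label{Caccioppoli}\\
\inf_{m\in\C}\sup_{-r^2<t<0}\int_{B_r}|u-m|^2\,dx\le C\int_{Q_{2r}}|\nabla u|^2.\label{Slices}
\end{gather}
They come from testing the equation with a cutoff times the difference between $u$ and its weighted spatial mean (see \cite{GS}).

\subsection{A Monotonicity Formula}
Let $u$ solve (\ref{Equation}) in $Q_4$ with $\int_{Q_4}|\nabla u|^2=1$. Subtract the constant given by (\ref{Slices}) with $r=2$, and multiply by a cutoff that equals $1$ on $Q_1$ and vanishes near the parabolic boundary of $Q_2$. We still call the result $u$. With $D=A_0^{1/2}\nabla$, it satisfies
$$u_t=-D^*(Du+F+G)+f\quad\text{on }\R^n\times(-4,0),$$
where $|F|\le\eta|Du|$, and the terms created by the cutoff obey $\sup_t\|G\|\le C$ and $\int\|f\|^2\,dt\le C$.

Fix $T\in[-1,1]$ and let $\tau=T-t$ for $t<\min\{T,0\}$. Put $\gamma=1+\kappa$, $\mathcal L=D^*D$, and
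$$v=(1+\gamma\tau\mathcal L)^{-1}u,\qquad w=u-v=\gamma\tau\mathcal Lv,\qquad e=|w|^2+\gamma\tau|Dv|^2.$$
The integral of $e$ is the quadratic $K$-functional of $u$ from interpolation theory. We will see that $\tau^{-s}\int e$ is nonincreasing in $t$, up to the terms $f$ and $G$. Its dissipation is
$$d=(1-\kappa)|Du|^2+\gamma|Dw|^2+2\re(F\cdot\overline{Dw})=\gamma^{-1}\big(|E|^2+\eta^2|Du|^2-|F|^2\big),$$
where $E=F+\gamma Dw$. In particular $|E|^2\le\gamma d$. Since $\gamma|Dw|\le\eta|Dv|+\eta|Dw|+|E|$ and $\gamma>\eta$, we have the pointwise bound
\begin{equation}\label{Pointwise}
|Du|+|Dw|\le C(|Dv|+\sqrt d).
\end{equation}
Differentiating the definition of $v$ gives
$$(1+\gamma\tau\mathcal L)v_t=u_t+\gamma\mathcal Lv=\kappa\mathcal Lu+f-D^*(E+G).$$
By the energy estimate for the resolvent,
\begin{equation}\label{vt}
v_t=\frac{\kappa}{\gamma\tau}w+z,\qquad\tau\|z\|^2+\tau^2\|Dz\|^2\le C\Big(\int d\,dx+\|G\|^2+\tau\|f\|^2\Big).
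\end{equation}
In particular $v_t$ is locally in $L^2_t(H^1_x)$, which justifies the next computation.

Let $\varphi(x)$ be real, bounded and Lipschitz. We claim that
\begin{equation}\label{Identity}
\frac d{dt}\int\varphi e=-\frac s\tau\int\varphi e-\int\varphi d+2\re\int\varphi(f\bar w-G\cdot\overline{Dw})+O\Big(\int|\nabla\varphi|\,q\Big),
\end{equation}
where $q=(|Du|+|Dv|+|G|)|w|+\tau|v_t||Dv|$. We compute modulo the last term. Testing $w=\gamma\tau\mathcal Lv$ with $\varphi v_t$ shows that the terms containing $v_t$ cancel. What remains is
$$\frac d{dt}\int\varphi e=2\re\langle u_t,\varphi w\rangle-\gamma\int\varphi|Dv|^2.$$
We insert the equation for $u$ and use the algebraic identity
$$-2\re\big((Du+F)\cdot\overline{Dw}\big)-\gamma|Dv|^2=-d-2\kappa\big(|Dv|^2+\re(Dv\cdot\overline{Dw})\big).$$
Testing $w=\gamma\tau\mathcal Lv$ with $\varphi w$ replaces $Dv\cdot\overline{Dw}$ by $|w|^2/(\gamma\tau)$. Since $s=2\kappa/\gamma$, this proves (\ref{Identity}).

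Let $\Phi_\varphi=\tau^{-s}\int\varphi e\,dx$. For $\varphi=1$, (\ref{Identity}) and (\ref{Pointwise}) give
$$\frac d{dt}\Phi_1+\frac12\tau^{-s}\int d\,dx\le C\tau^{-s}+C\big(\tau^{-s/2}\|f\|+\tau^{-(1+s)/2}\big)\Phi_1^{1/2}.$$
The coefficients on the right are integrable in time because $s<1$, and $\Phi_1=0$ at $t=-4$. Therefore, uniformly in $T$,
\begin{equation}\label{Monotone}
\Phi_1\le C,\qquad\iint\tau^{-s}d\,dx\,dt\le C.
\end{equation}

\subsection{Proof of Theorem \ref{Regularity}}
The bounds (\ref{Monotone}) give (\ref{Morrey}) with $\delta=0$. To gain $\delta$ we show that $\tau^{-s}e$ cannot stay concentrated near one point through many scales.

\begin{proof}[{\bf Proof of Theorem \ref{Regularity}}]
Take $T=0$ and regard all quantities as functions of $\tau\in(0,1]$. By (\ref{Pointwise}) and (\ref{Monotone}),
\begin{equation}\label{Critical}
\int_0^{r^2}\|\nabla u\|^2\,d\tau\le Cr^{2s},\qquad r\le1.
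\end{equation}
Using also (\ref{vt}), we see that
$$\beta(\tau)=\tau^{-s}\int\big(d+|G|^2+\tau|z|^2+\tau^2|Dz|^2+|f||w|+|G||Dw|\big)\,dx$$
satisfies $\int_0^1\beta\le C$. We derive two estimates that run backward in time.

First, (\ref{Pointwise}) and (\ref{vt}) imply $q\le C\tau^{-1/2}e+C\tau^{1/2}(d+|G|^2+\tau|z|^2)$. If $0<\varphi\le1$ and $|\nabla\varphi|\le\varphi/r$, then (\ref{Identity}) gives $|\Phi_\varphi'|\le Cr^{-1}\tau^{-1/2}\Phi_\varphi+C\beta$ for $\tau\le r^2$. Hence
\begin{equation}\label{Back1}
\Phi_\varphi(r^2)\le C\Phi_\varphi(\tau_1)+C\int_{\tau_1}^{r^2}\beta,\qquad0<\tau_1<r^2.
\end{equation}
Second, $\tau|Dv_t|\le C(|Dv|+\sqrt d)+\tau|Dz|$ pointwise. For a measurable set $R\subset\R^n$, the function $N_R=\tau^{1-s}\int_R|Dv|^2$ therefore satisfies $|N_R'|\le CN_R/\tau+C\beta$. Hence
\begin{equation}\label{Back2}
N_R(\tau)\le C(\tau/r^2)^C\Big(N_R(r^2)+\int_{r^2}^\tau\beta\Big),\qquad r^2\le\tau\le1.
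\end{equation}

Let $L$ be large, $M=\lceil e^L\rceil$ and $r_i=L^{-4i}$. There is $i_0\le M^2$ such that the integral of $\beta$ over $[r_{i_0+M+1}^2,r_{i_0}^2]$ is at most $C/M$. Let $\tau_1$ be the left endpoint of this interval. For $i_0<i\le i_0+M$ put
$$R_i=\{2Lr_i<|x|<2L^2r_i\},\qquad\varphi_i=\exp(-\operatorname{dist}(x,R_i)/r_i).$$
We have $\varphi_i\le e^{-L}$ outside $\{Lr_i<|x|<3L^2r_i\}$, and these annuli are disjoint. So $\sum\varphi_i\le3$, and $\Phi_{\varphi_i}(\tau_1)\le C/M$ for some $i$. Write $r=r_i$, $R=R_i$ and $\varrho=L^2r$.

By (\ref{Back1}), $N_R(r^2)\le Ce^{-L}$. By (\ref{Back2}), $N_R\le CL^Ce^{-L}$ on $[r^2,4\varrho^2]$. We use (\ref{Pointwise}) on this interval and (\ref{Critical}) on $(0,r^2)$ to obtain
$$\int_0^{4\varrho^2}\int_R|\nabla u|^2\le C(1+L^Ce^{-L})r^{2s}\le CL^{-4s}\varrho^{2s}.$$
Let $m$ be the mean of $u$ over $R$ at a given time. The Poincar\'e inequalities on $R$ and on $B_{4Lr}$ give
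$$\int_{B_{2\varrho}}|u-m|^2\le C\varrho^2\int_R|\nabla u|^2+C(Lr)^2\|\nabla u\|^2.$$
Inserting this into (\ref{Caccioppoli}) and using (\ref{Critical}) again, we arrive at
$$\varrho^{-2s}\int_{Q_\varrho}|\nabla u|^2\le C(L^{-4s}+L^{-2}).$$
Fix $L$ so that the right side is at most $\frac12\,4^{-2s}$. We have shown that $r^{-2s}\int_{Q_r}|\nabla u|^2$ drops by a factor of $2$ between $r=4$ and some radius in $[\varrho_0,1]$, where $\varrho_0>0$ depends only on $n,\eta,\lambda,\Lambda$. Condition (\ref{Oscillation}) is invariant under parabolic rescaling, so iteration proves (\ref{Morrey}). We may assume that $\delta<\mu_\eta$.

For the integrability statement, fix $t\in(-1/4,0)$ and let $u_r$ be the spatial mollification of $u(\cdot,t)$ at a small scale $r$. Taking $T=t+r^2$ in (\ref{Monotone}) gives $u=v+w$ with $\|w\|+r\|\nabla v\|\le Cr^s$. Thus $\|u_r-u_{r/2}\|\le Cr^s$. By (\ref{Morrey}) and (\ref{Slices}) on translated cylinders, $|u_r-u_{r/2}|\le Cr^{\delta-\mu_\eta}$ in $B_{1/2}$. It follows that for $p\ge2$,
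$$\int_{B_{1/2}}|u_r-u_{r/2}|^p\le C^pr^{2s-(p-2)(\mu_\eta-\delta)}.$$
Since $(p_\eta-2)\mu_\eta=2s$, the exponent is positive for some $p>p_\eta$. Summing the $L^p$ norms over dyadic $r$, and decreasing $\delta$ if necessary, finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Liouville}}
\begin{proof}[{\bf Proof of Theorem \ref{Liouville}}]
Fix $t_0<0$ and let $Q_R'=Q_R+(0,t_0)$. For $t\le t_0$ we have $|u|=O(|x|^{-\mu_\eta})$. So (\ref{Caccioppoli}) gives
$$\int_{Q_R'}|\nabla u|^2=O(R^{n-2\mu_\eta})=O(R^{2s}).$$
For fixed $r$, the rescaled form of (\ref{Morrey}) yields $\int_{Q_r'}|\nabla u|^2=O(R^{-2\delta})$. Letting $R\to\infty$ shows that $\nabla u\equiv0$. Since $u$ decays at infinity, $u\equiv0$.
\end{proof}

\section{Some Questions}\label{Questions}
\begin{enumerate}
\item Our coefficients can be taken complex linear, or real symmetric as in Remark \ref{Symmetric}. We do not know whether the whole range $\mu<\mu_\eta$ is attained with both properties at once, that is, with $A(x,t)$ Hermitian.

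\vspace{2mm}

\item Lemma \ref{Filling} gives no bound on $\Lambda/\lambda$. How large must this ratio be to produce blowup in the plane as $\eta\to0$?

\vspace{2mm}

\item The construction needs two space variables. What is the optimal range of $\mu$ for a given $\eta$ in the one-dimensional setting of \cite{AEK}?
\end{enumerate}

\end{document}
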